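\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}

\title[Low-lying zeros of quadratic twists]{Low-lying zeros of quadratic twists of an elliptic curve:\\ Unconditional error terms and support beyond one half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $1$-level density of the quadratic twists of an elliptic curve $E/\Q$ without assuming the Riemann Hypothesis for their $L$-functions. We sharpen the unconditional error term of Fiorilli, Parks and S\"odergren throughout its range, which is Fourier support in $(-\frac12,\frac12)$. For square-free twists we then evaluate the density for support in $(-\frac7{10},\frac7{10})$, and in $(-\frac45,\frac45)$ under the Riemann Hypothesis for Dirichlet $L$-functions. The answer is the Katz--Sarnak prediction together with an explicit term coming from zeros near $s=1$. This term is small for all but boundedly many twist classes of curves, and we determine exactly when it tends to zero for a given curve.
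\end{abstract}

\maketitle

\section{Introduction}

Katz and Sarnak \cite{KS} predict that the low-lying zeros in the family of quadratic twists of an elliptic curve have orthogonal statistics. Under the Riemann Hypothesis for the twists, the relevant averages were studied by Goldfeld \cite{Go}, Brumer \cite{Br} and Heath-Brown \cite{HB3}, and the $1$-level density is known for test functions with Fourier support in $(-1,1)$. Fiorilli, Parks and S\"odergren \cite{FPS1} found the lower order terms, with a power-saving error. Their main theorem is unconditional and covers support in $(-\frac12,\frac12)$. In this paper we improve its error term and determine what happens for larger support.

Fix an elliptic curve $E$ over $\Q$ of conductor $N_E$, put $q=2N_E$, and let $E_d$ be the quadratic twist of $E$ by $d$. We normalize $L$-functions to have critical line $\Re s=\frac12$, and write
\[
-\frac{L'}{L}(s,E)=\sum_{p}\sum_{j\ge1}\frac{c_E(p^j)\log p}{p^{js}},\qquad \lambda(p)=c_E(p),
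\]
so that $|c_E(p^j)|\le2$. Nontrivial zeros are denoted by $\rho=\beta+i\gamma$ and are counted with multiplicity. Let $w\not\equiv0$ be an even nonnegative Schwartz function. Let $\phi$ be a real even Schwartz function such that $\widehat\phi(\xi)=\int_\R\phi(x)e^{-2\pi i\xi x}dx$ is supported in $[-\sigma,\sigma]$. With $L=\log(N_EX^2/(2\pi e)^2)$, set
\[
D_X(E_d;\phi)=\sum_{\rho}\phi\Big(\frac{L}{2\pi i}\big(\rho-\tfrac12\big)\Big),\qquad
\D(\phi;X)=\frac1{W(X)}\sum_{(d,q)=1}w\Big(\frac dX\Big)D_X(E_d;\phi),
\]
where $\rho$ runs over the nontrivial zeros of $L(s,E_d)$ and $W(X)=\sum_{(d,q)=1}w(d/X)$. The expected main term is
\begin{multline*}
\M(\phi;X)=\frac{\widehat\phi(0)}{LW(X)}\sum_{(d,q)=1}w\Big(\frac dX\Big)\log\frac{N_{E_d}}{(2\pi)^2}
-\frac2L\int_0^\infty\Big(\frac{\widehat\phi(x/L)e^{-x}}{1-e^{-x}}-\widehat\phi(0)\frac{e^{-x}}x\Big)dx\\
-\frac1L\sum_{p}\sum_{\ell\ge1}\frac{\big(c_E(p^{2\ell})+c_{E_{-1}}(p^{2\ell})\big)\log p}{p^\ell}\,
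\widehat\phi\Big(\frac{2\ell\log p}L\Big)\Big(1+\frac{\psi_q(p)}p\Big)^{-1},
\end{multline*}
where $\psi_q$ is the principal character modulo $q$.\footnote{The Weierstrass model in \cite{FPS1} forces $2\mid N_E$, so our family is the same as theirs. We have $c_{E_{-1}}(p^{2\ell})=c_E(p^{2\ell})$ for odd $p$. Thus $\M$ is their main term, written so that the conductor and the Euler factor at $2$ may depend on $d$ modulo $8$.} A star on a sum restricts it to square-free integers of either sign. We define $\D^*$, $W^*$ and $\M^*$ by starring every sum over $d$ above. The Katz--Sarnak prediction is
\begin{equation}\label{KS}
\lim_{X\to\infty}\D^*(\phi;X)=\widehat\phi(0)+\tfrac12\phi(0).
\end{equation}

Let $m\ge1$ and $\frac1{4m+2}\le\sigma<\frac1{4m-2}$. The main theorem of \cite{FPS1} states that
\begin{equation}\label{FPS}
\D(\phi;X)=\M(\phi;X)+O\big(X^{-\max(\frac{4m-1}{4m+1},\,1-2\sigma)+\eps}\big).
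\end{equation}
Its authors remark that Burgess's bound gives a gain in some ranges. Our first result improves \eqref{FPS} for every $\sigma<\frac12$.

\begin{theorem}\label{thm1}
Let $m\ge1$ be an integer and let $\sigma<\frac1{4m-2}$. Unconditionally, there is $c>0$ such that
\[
\D(\phi;X)=\M(\phi;X)+O\Big(X^{-\frac{2m}{2m+1}}e^{-c\sqrt{\log X}}\Big).
\]
\end{theorem}

For example, on $\frac15\le\sigma<\frac12$ the exponent $-\frac35$ becomes $-\frac23$.

We next pass the point $\sigma=\frac12$. We work in three settings at once, each with a constant $A$ and a range $\sigma_0=A/(2A-2)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clcc}
 & Hypothesis & $A$ & $\sigma_0$\\ \hline
(U) & none & $7/2$ & $7/10$\\
(D) & RH for $\zeta(s)$ and for the $L$-functions of real Dirichlet characters & $8/3$ & $4/5$\\
(L) & $L(\frac12+iv,E_u)\ll_\eps(|u|(1+|v|))^\eps$ for square-free $u$ and real $v$ & $2$ & $1$
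\end{tabular}
\end{center}
A proof of (D) was announced by Alp\"oge in November 2026; see the account in \cite[\S1]{So}. We keep (D) separate so that the results in setting (U) rest on published work alone. Define the finite sum
\begin{equation}\label{Zdef}
\Z_E(\phi;X)=\sums_u\ \sum_{\substack{L(\rho,E_u)=0\\ |1-\rho|<1/2}}I(u,\rho),\qquad
I(u,\rho)=\int_{\log(X|u|)/L}^\infty\widehat\phi(\xi)e^{(\rho-1)L\xi}\,d\xi .
\end{equation}

\begin{theorem}\label{thm2}
If $\sigma<\sigma_0$, then
\[
\D^*(\phi;X)=\widehat\phi(0)+\tfrac12\phi(0)-\Z_E(\phi;X)+O\Big(\frac1{\log X}\Big).
\]
\end{theorem}

Only zeros within $O(1/\log X)$ of $s=1$ matter in \eqref{Zdef}, and there are few of these even when all elliptic curves are taken together. Call two curves \emph{equivalent} if one is $\Q$-isogenous to a quadratic twist of the other.

\begin{corollary}\label{cor}
Let $\sigma<\frac7{10}$, or assume \textup{(D)} and let $\sigma<\frac45$. There is $C=C(\phi)$ with the following property. Given $0<\eps<1$ and any finite set of pairwise inequivalent curves, for every sufficiently large $X$ we have
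\[
\big|\D_E^*(\phi;X)-\widehat\phi(0)-\tfrac12\phi(0)\big|\le\eps
\]
for all but at most $C\eps^{-C}$ curves $E$ in the set. Moreover, every sequence $E^{(1)},E^{(2)},\dots$ of pairwise inequivalent curves satisfies
\[
\lim_{J\to\infty}\limsup_{X\to\infty}\frac1J\sum_{j\le J}\big|\D^*_{E^{(j)}}(\phi;X)-\widehat\phi(0)-\tfrac12\phi(0)\big|=0.
\]
\end{corollary}

The exceptional curves may depend on $X$. For a single curve we have an exact criterion, by which any extension of \eqref{KS} past $\frac12$ automatically reaches $\sigma_0$.

\begin{theorem}\label{thm3}
For given $E$ and $w$ the following are equivalent.
\begin{enumerate}
\item[(a)] The limit \eqref{KS} holds for all $\phi$ with $\sigma<\sigma_0$.
\item[(b)] For some $\sigma_1>\frac12$, it holds for all $\phi$ with $\sigma<\sigma_1$.
\item[(c)] As $|u|\to\infty$ through square-free integers, $\log|u|\cdot\min\{|1-\rho|:L(\rho,E_u)=0\}\to\infty$.
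\end{enumerate}
Hypothesis \textup{(L)} implies \textup{(c)}, and hence implies \eqref{KS} for all $\sigma<1$.
\end{theorem}

Finally, any zero-free strip gives a power saving beyond $\frac12$ in both families. In \cite{FPS1} such a saving is obtained from the full Riemann Hypothesis for the twists.

\begin{theorem}\label{thm4}
Suppose that $\frac12\le\Theta<1$ and that no $L(s,E_u)$ vanishes in $\Re s>\Theta$. If $\sigma<\sigma_0$, then $\D^*(\phi;X)=\M^*(\phi;X)+O(X^{-c})$ for some $c>0$. If also $(4\Theta-2)\sigma<1$, then $\D(\phi;X)=\M(\phi;X)+O(X^{-c})$.
\end{theorem}

\begin{remark}
One would like \eqref{KS} for every curve and all $\sigma<1$ with no hypothesis. We do not prove this, and we do not show unconditionally that $\Z_E\to0$ for a given $E$ when $\sigma>\frac12$. By Theorem \ref{thm3}, that step is equivalent to widening the classical zero-free region of the twists near $s=1$ by an unbounded factor.
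\end{remark}

As in \cite{FPS1}, we start from Poisson summation. Theorem \ref{thm1} then comes from Jutila's mean value theorem for real character sums. For Theorem \ref{thm2} we express the dual sum through the zeros of twists of smaller conductor. The square factors of the dual variable produce $\Z_E$, by the mechanism that causes the transition at $1$ for quadratic Dirichlet $L$-functions \cite{OS,FPS2}. Zero-density estimates were used to enlarge the unconditional support in a different family by Devin, Fiorilli and S\"odergren \cite{DFS}. Here a single zero can affect the main term, so we need a log-free estimate with a small exponent. We prove it in Section \ref{density}.

\section{Preliminaries}

Unless we say otherwise, implied constants may depend on $E,\phi,w$ and on fixed parameters such as $\eps$. In factors $X^\eps$, the value of $\eps$ may change from line to line. We put $\omega=\frac34$ in setting (D) and $\omega=\frac12$ otherwise, so that for $y\ge1$
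\begin{equation}\label{mobius}
\sum_{\substack{a\le y\\(a,q)=1}}\mu(a)\ll y^{2-2\omega+\eps},\qquad
\sum_{\substack{a\le y\\(a,q)=1}}\frac{\mu(a)}a\ll y^{1-2\omega+\eps}.
\end{equation}

\subsection{Weighted character sums}

Let $p\nmid q$ and $Y>0$. Poisson summation gives
\begin{equation}\label{poisson}
\sum_{d\ne0}w\Big(\frac dY\Big)\leg dp=\frac Y{\sqrt p}\sum_{t\ne0}\leg tp\widehat w\Big(\frac{tY}p\Big).
\end{equation}
Indeed, the Gauss sum is $\sqrt p$ for $p\equiv1\bmod4$, and both sides vanish for $p\equiv3\bmod 4$. Put $\Sigma_p(Y)=\sum_{(d,q)=1}w(d/Y)(\frac dp)$, and let $\Sigma_p^*(Y)$ be the starred sum. Then
\begin{equation}\label{sieve}
\Sigma_p(Y)=\sum_{e\mid q}\mu(e)\sum_{d\neq0}w\Big(\frac{ed}Y\Big)\leg{ed}p,\qquad
\Sigma_p^*(X)=\sum_{(a,pq)=1}\mu(a)\Sigma_p\Big(\frac X{a^2}\Big).
\end{equation}
Estimating either side of \eqref{poisson} trivially, we obtain
\begin{equation}\label{trivial}
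\Sigma_p(Y)\ll\min(Y,\sqrt p),\qquad \Sigma_p^*(X)\ll X^{1/2}p^{1/4}.
\end{equation}

For square-free $u$, let $\chi_u$ be the primitive character attached to $\Q(\sqrt u)$. We quote two mean value theorems. The first follows from Jutila \cite{Ju} (see also \cite{Ar}), and the second is Heath-Brown's quadratic large sieve \cite{HB2}:
\begin{align}
\sum_{2<p\le P}\Big|\sum_{1\le t\le y}\leg tp\Big|^2&\ll Py(\log P)^8,\label{jutila}\\
\sums_{|u|\le U}\Big|\sum_{n\le N}a_n\chi_u(n)\Big|^2&\ll(UN)^\eps(U+N)N\max_n|a_n|^2.\label{QLS}
\end{align}

For an even Schwartz function $g$ and $y\ne0$, define
\[
\Psi_g(y)=\sum_{n\ge1}g(n^2y),\qquad c_g=\frac14\int_\R\frac{g(x)}{|x|^{1/2}}\,dx,\qquad r_g(y)=\Psi_g(y)-\frac{c_g}{|y|^{1/2}}.
\]
Since $|x|^{-1/2}$ is its own Fourier transform, we have $c_{\widehat w}=c_w$.

\begin{lemma}\label{Hlemma}
The functions $(y\frac d{dy})^jr_g(y)$, $j\ge0$, are bounded. The function
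\[
H(y)=\sum_{(a,q)=1}\frac{\mu(a)}{a^2}\,r_{\widehat w}\Big(\frac y{a^2}\Big)
\]
satisfies $(y\frac d{dy})^jH(y)\ll\min(1,|y|^{-\omega+\eps})$ and $H(y)=H_0+O(|y|)$, where $H_0=-\frac12\widehat w(0)\prod_{p\nmid q}(1-p^{-2})$.
\end{lemma}

\begin{proof}
Poisson summation in $n$ gives $r_g(y)=-\frac12g(0)+O(|y|)$ for $|y|\le1$, and $\Psi_g$ decays rapidly at infinity. So $r_g$ is bounded, and the last assertion follows. Also $yr_g'(y)=r_{g_1}(y)$ with $g_1(x)=xg'(x)$, which reduces everything to the case $j=0$ for a general $g$.

For $y\ge1$ write $a^{-1}r_g(y/a^2)=y^{-1/2}k(a/\sqrt y)$, where $k(v)=v^{-1}r_g(v^{-2})$. We have
\[
k'(v)=-v^{-2}(\Psi_g+2\Psi_{g_1})(v^{-2})\ll\min(v,v^{-2}).
\]
Partial summation and \eqref{mobius} now give
\[
H(y)\ll y^{-1/2}\int_0^\infty(v\sqrt y)^{1-2\omega+\eps}|k'(v)|\,dv\ll y^{-\omega+\eps}.\qedhere
\]
\end{proof}

\subsection{The explicit formula}

\begin{lemma}\label{explicit}
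We have $\D=\M+\sum_{k\ge0}S_k+O(X^{-1+\eps})$ and $\D^*=\M^*+S^*+O(X^{-1/2+\eps})$, where
\begin{align*}
S_k&=-\frac2{LW(X)}\sum_{p\nmid q}\frac{\lambda(p)\log p}{\sqrt p}\,\widehat\phi\Big(\frac{\log p}L\Big)\Sigma_p\Big(\frac X{p^{2k}}\Big),\\
S^*&=-\frac2{LW^*(X)}\sum_{p\nmid q}\frac{\lambda(p)\log p}{\sqrt p}\,\widehat\phi\Big(\frac{\log p}L\Big)\Sigma_p^*(X).
\end{align*}
Moreover, $\M^*=\widehat\phi(0)+\frac12\phi(0)+O(1/L)$.
\end{lemma}

\begin{proof}
By the explicit formula (see \cite[\S2.2]{FPS1}), $\D$ is the sum of the first two terms of $\M$ and the weighted average over $d$ of
\[
-\frac2L\sum_{p}\sum_{j\ge1}\frac{c_{E_d}(p^j)\log p}{p^{j/2}}\,\widehat\phi\Big(\frac{j\log p}L\Big).
\]
The same holds for $\D^*$. For all $Y>0$ we have $W(Y)=\frac{\varphi(q)}q\widehat w(0)Y+O(\min(1,Y))$, and hence
\begin{equation}\label{Wstar}
W^*(X)=-2H_0\frac{\varphi(q)}qX+O(X^{1/2}).
\end{equation}
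For odd $p$ we have $c_{E_d}(p^j)=(\frac{d'}p)^jc_E(p^j)$, where $d'$ is the square-free part of $d$.

Suppose first that $p\nmid q$. For even $j$, the weighted sums of $(\frac{d'}p)^j$ over the two families are
\begin{align*}
\sum_{i\ge0}(-1)^iW\Big(\frac X{p^i}\Big)&=\frac{W(X)}{1+1/p}+O(\log X),\\
\sum_{(a,pq)=1}\mu(a)\Big(W\Big(\frac X{a^2}\Big)-W\Big(\frac X{pa^2}\Big)\Big)&=\frac{W^*(X)}{1+1/p}+O(X^{1/2}).
\end{align*}
For odd $j$ they are $\sum_{k\ge0}\Sigma_p(X/p^{2k})$ and $\Sigma_p^*(X)$. The terms $j=1$ give $\sum_kS_k$ and $S^*$. By \eqref{trivial}, the odd $j\ge3$ are absorbed in the error terms.

If $p\mid q$, then $c_{E_d}(p^j)$ depends only on $d$ modulo $4q$. The two families are equidistributed in the reduced classes, with relative errors $O(X^{-1})$ and $O(X^{-1/2})$. The mean of $c_{E_d}(p^j)$ over these classes is $0$ for odd $j$ and $\frac12(c_E(p^j)+c_{E_{-1}}(p^j))$ for even $j$. For $p=2$ this follows from $c_{E_{5d}}(2^j)=(-1)^jc_{E_d}(2^j)$.

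The last assertion follows from $N_{E_d}\asymp d^2$ for square-free $d$ and the Rankin--Selberg estimate $\sum_{p\le x}c_E(p^2)p^{-1}\log p=-\log x+O(1)$.
\end{proof}

\section{The prime sum in $\D(\phi;X)$}

The functions $L(s,E_u)$ have no Siegel zeros \cite[Theorem C]{HR}. The prime number theorem \cite[Theorem 5.13]{IK} therefore gives $c_1>0$ such that
\begin{equation}\label{PNT}
\sum_{p\le x,\ p\nmid q}\lambda(p)\leg up\log p\ll xe^{-c_1\sqrt{\log x}}\qquad\big(0<|u|\le e^{c_1\sqrt{\log x}}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
For any $m\ge0$ and any $\sigma$, the bound \eqref{trivial} gives
\begin{equation}\label{largek}
\sum_{k>m}|S_k|\ll\frac1{LX}\sum_p\frac{\log p}{\sqrt p}\min\Big(\frac X{p^{2m+2}},\sqrt p\log X\Big)\ll X^{-1+\frac2{4m+5}}.
\end{equation}
This is admissible, since $\frac2{4m+5}<\frac1{2m+1}$. If $k<m$, the primes in $S_k$ satisfy $p^{2k+1}\ll X^{(4m-2)\sigma}$, and this exponent is less than $1$. Then $S_k\ll X^{-1}$ by \eqref{poisson}, \eqref{sieve} and the decay of $\widehat w$.

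It remains to bound $S_m$. By \eqref{poisson} and \eqref{sieve}, $S_m\ll\max_{e\mid q}\max_{P\ll X}|B(P)|$, where
\[
B(P)=\sum_{\substack{P<p\le2P\\p\nmid q}}\frac{\lambda(p)\log p}{p^{2m+1}}\,\widehat\phi\Big(\frac{\log p}L\Big)\sum_{t\ne0}\leg{et}p\widehat w\Big(\frac{tX}{ep^{2m+1}}\Big).
\]
Put $T=P^{2m+1}/X$ and $\mu_m=\frac{2m}{2m+1}\in[\frac23,1)$, so that $P^{-2m}=(XT)^{-\mu_m}$. Let $T_0=\exp(c_2\sqrt{\log X})$ with $c_2>0$ small.

If $T<T_0^{-1}$, the inner sum is $O(T^2)$, and so $B(P)\ll X^{-\mu_m}T_0^{-1}$.

If $T>T_0$, partial summation bounds the inner sum by
\[
\ll\int_1^\infty\Big|\sum_{1\le t\le y}\leg tp\Big|\Big(1+\frac yT\Big)^{-3}\frac{dy}T.
\]
By Cauchy--Schwarz and \eqref{jutila},
\[
B(P)\ll P^{-2m}T^{1/2}(\log X)^5\le X^{-\mu_m}T_0^{-1/6}(\log X)^5.
\]

Finally let $T_0^{-1}\le T\le T_0$, so that $\log P\asymp\log X$. The terms $|t|>T_0^3$ contribute $O(P^{-2m}T_0^{-3})$. For each remaining $t$ we apply \eqref{PNT} and partial summation in $p$. If $c_2$ is small enough, their total is also $O(P^{-2m}T_0^{-3})$. Thus $B(P)\ll X^{-\mu_m}T_0^{-2}$, and Lemma \ref{explicit} completes the proof.
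\end{proof}

\section{Zero-density estimates}\label{density}

Let $N(\alpha,U,V)$ count the pairs $(u,\rho)$ with $u$ square-free, $|u|\le U$, $L(\rho,E_u)=0$, $\beta\ge\alpha$ and $|\gamma|\le V$. Put
\[
g(\alpha)=(1-\alpha)\min\Big(A,\frac4{3-2\alpha}\Big).
\]

\begin{proposition}\label{ZD}
For every $\eps>0$ there is $\kappa=\kappa(\eps)>0$ such that, for $U\ge U_0(E,\eps)$ and $\frac12\le\alpha\le1$,
\begin{align}
N(\alpha,U,U^\kappa)&\le U^{g(\alpha)+\eps},\label{lossy}\\
N(\alpha,U,U^\kappa)&\ll U^{(A+\eps)(1-\alpha)}.\label{logfree}
\end{align}
The implied constant in \eqref{logfree} depends only on $\eps$.
\end{proposition}

The proof of \eqref{lossy} is classical in outline. Compare Heath-Brown \cite{HB2} and Perelli and Pomyka\l a \cite{PP}, and, in setting (D), Hal\'asz and Tur\'an \cite{HT}. For \eqref{logfree} we adapt the use of two sieve weights in Graham \cite{Gr} and Heath-Brown \cite[\S11]{HB1}.

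\subsection{Zero detection}

We fix a small $\eta>0$, and then $\kappa>0$ sufficiently small in terms of $\eta$. The constants in exponents $O(\eta)$ and $O(\kappa)$ are absolute. Put $\vartheta=0$ in setting (L) and $\vartheta=\frac38$ otherwise. Then
\begin{equation}\label{subconvex}
L(s,E_u)\ll|u|^{\vartheta+\kappa}|s|\qquad(\Re s\ge\tfrac12).
\end{equation}
For $\vartheta=\frac38$ this is the Burgess-type bound of Bykovskii and of Blomer and Harcos \cite{BH}. The approximate functional equation and \eqref{QLS} give the standard second moment estimate
\begin{equation}\label{second}
\sums_{|u|\le U}|L(s,E_u)|^2\ll U^{1+O(\kappa)}\qquad(\Re s=\tfrac12+\kappa,\ |\Im s|\le2U^\kappa).
\end{equation}

Let $p_0=\max(q,16,2^{1/\kappa})$. Let $\lambda^\flat$ be completely multiplicative, with $\lambda^\flat(p)=\lambda(p)$ for $p>p_0$ and $\lambda^\flat(p)=0$ otherwise. Then $|\lambda^\flat(n)|\le n^\kappa$. Comparing Euler products, we see that $L_u^\flat(s)=\sum_n\lambda^\flat(n)\chi_u(n)n^{-s}$ equals $L(s,E_u)$ times a function that is holomorphic and bounded, uniformly in $u$, for $\Re s\ge\frac12+\kappa$.

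Let $\xi_d$ be supported on $d\le D$, with $|\xi_d|\le\tau(d)^2$. Suppose that $\nu(n)=\sum_{d\mid n}\xi_d$ equals $1$ for $n=1$ and vanishes for $1<n\le D_0$. Put $M_u(s)=\sum_d\xi_d\lambda^\flat(d)\chi_u(d)d^{-s}$. If $L(\rho,E_u)=0$ and $\beta\ge\frac12+2\kappa$, a contour shift gives
\begin{equation}\label{detect}
e^{-1/Y}+\sum_{n>D_0}\frac{\nu(n)\lambda^\flat(n)\chi_u(n)}{n^\rho}e^{-n/Y}
=\frac1{2\pi i}\int_{(\frac12+\kappa)}L_u^\flat(s)M_u(s)Y^{s-\rho}\Gamma(s-\rho)\,ds.
\end{equation}
We always have $U^\eta\le D,Y\le U^3$ and $|\gamma|\le U^\kappa$. With an error $o(1)$, we may then restrict to $n\le YU^\kappa$ and $|\Im s|\le2U^\kappa$. We will also use that a nonprincipal real character $\chi$ modulo $r$ satisfies
\begin{equation}\label{charsum}
\sum_{n\le x}\chi(n)\ll\sqrt r\log r,\qquad\text{and, in setting (D),}\quad\sum_{n\le x}\chi(n)\ll x^{1/2}(rx)^\kappa.
\end{equation}

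\subsection{Proof of \eqref{lossy}}

Each $u$ has $O(U^{2\kappa})$ zeros with $|\gamma|\le U^\kappa$. We may therefore assume that $\alpha\ge\frac12+2\kappa$ and keep one zero $\rho_u$ for each $u$. Take $\xi_d=\mu(d)$ for $d\le D=D_0$. By \eqref{detect}, one of the following holds:
\begin{enumerate}
\item[(I)] a dyadic block $N<n\le2N$ of the sum, with $D\le N\le YU^\kappa$, is $\gg1/\log U$;
\item[(II)] the integral is $\gg1$.
\end{enumerate}
Let $R_{\rm I}$ and $R_{\rm II}$ count the $u$ of each kind. Up to a factor $\log U$, we may assume that $N$ is the same for all $u$ of the first kind.

First take $D=U\le Y$. Remove $n^{-\rho_u}$ by partial summation and apply \eqref{QLS}. Since $N\ge U$, this gives
\[
R_{\rm I}\ll U^{O(\kappa)}(U+N)N^{1-2\alpha}\ll U^{O(\kappa)}Y^{2-2\alpha}.
\]
On the line of integration, \eqref{QLS} also gives $\sum_u^*|M_u(s)|^2\ll U^{1+O(\kappa)}$. Hence $\sum_u^*|L_u^\flat M_u|\ll U^{1+O(\kappa)}$ by \eqref{second}, and $\sum_u^*|L_u^\flat M_u|^2\ll U^{1+2\vartheta+O(\kappa)}$ by \eqref{subconvex}. It follows that
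\[
R_{\rm II}\ll U^{O(\kappa)}\min\big(UY^{1/2-\alpha},\,U^{1+2\vartheta}Y^{1-2\alpha}\big).
\]
The choices $Y=U^{2/(3-2\alpha)}$ and $Y=U^{1+2\vartheta}$ give the exponents $\frac{4(1-\alpha)}{3-2\alpha}$ and $(2+4\vartheta)(1-\alpha)$. This proves \eqref{lossy} in settings (U) and (L). It also covers setting (D) for $\alpha\le\frac34+\eta$, where $\frac4{3-2\alpha}\le\frac83+O(\eta)$.

In setting (D) with $\alpha>\frac34+\eta$, take $D=U^\eta$ and $Y=U$. Bounding $M_u$ trivially and using \eqref{second}, we get $R_{\rm II}\ll U^{2-2\alpha+O(\eta)}$. Sum (I) over $u$, with suitable unimodular coefficients, and apply Cauchy--Schwarz in $n$. By \eqref{charsum},
\[
R_{\rm I}^2\ll U^{O(\kappa)}N\sum_{u,u'}\Big|\sum_{N<n\le2N}\frac{\chi_u\chi_{u'}(n)}{n^{\rho_u+\overline{\rho_{u'}}}}\Big|
\ll U^{O(\kappa)}\big(R_{\rm I}N^{2-2\alpha}+R_{\rm I}^2N^{3/2-2\alpha}\big).
\]
As $N^{3/2-2\alpha}\le U^{-2\eta^2}$, the last term can be absorbed on the left. Thus $R_{\rm I}\ll U^{2-2\alpha+O(\kappa)}$. Since $2-2\alpha\le g(\alpha)$, this completes the proof. \qed

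\subsection{Proof of \eqref{logfree}}

Put $b=0$ in setting (D) and $b=1$ otherwise. In each setting $2b+4\vartheta\le A$. We shall show that
\begin{equation}\label{near1}
N(\alpha,U,U^\kappa)\ll_\eta U^{(2b+4\vartheta+15\eta)(1-\alpha)}\qquad(1-\kappa\le\alpha\le1)
\end{equation}
for large $U$. With $\eta\le\eps/15$ this suffices. Indeed, for $\alpha\le1-\kappa$ we apply \eqref{lossy} with $\eps\kappa$ in place of $\eps$, and we keep the smaller of the two height exponents.

Choose smooth compactly supported $F_1,F_2:\R\to[0,1]$ as follows. The function $F_1$ equals $1$ on $[0,b+2\eta]$ and vanishes beyond $b+3\eta$. The function $F_2$ has $F_2(0)=1$ and vanishes beyond $\eta/10$. Put
\[
\nu_i(n)=\sum_{d\mid n}\mu(d)F_i\Big(\frac{\log d}{\log U}\Big).
\]
We claim that
\begin{equation}\label{weights}
\sum_{n\le U^3}\frac{\lambda^\flat(n)^2\nu_1(n)^2}n\ll_\eta1,\qquad\sum_{n\le U^3}\frac{\nu_2(n)^2}n\ll_\eta1.
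\end{equation}
As in \cite[Appendix D]{GT}, write $e^vF_i(v)=\int_\R\Phi_i(y)e^{-iyv}dy$ with $\Phi_i$ Schwartz. Then
\[
\nu_i(n)=\int_\R\Phi_i(y)\prod_{p\mid n}\big(1-p^{-(1+iy)/\log U}\big)\,dy.
\]
Apply Cauchy--Schwarz, and recall that $\lambda^\flat(p)^2\le4$ and $\lambda^\flat(p)=0$ for $p\le16$. With an absolute constant $C_1$, both sums in \eqref{weights} are
\[
\ll_\eta\int_\R|\Phi_i(y)|\prod_{p\le U^3}\Big(1+\frac{C_1}p\min\Big(1,\frac{(1+|y|)\log p}{\log U}\Big)\Big)dy
\ll\int_\R|\Phi_i(y)|(1+|y|)^{C_1}dy.
\]
This proves the claim.

Use \eqref{detect} with $\nu=\nu_1\nu_2$, $D_0=U^{b+2\eta}$, $D=U^{b+4\eta}$ and $Y=U^{b+2\vartheta+5\eta}$. For $\beta\ge1-\kappa$, \eqref{subconvex} shows that the integral is $\ll U^{\vartheta+O(\kappa)}(D/Y)^{1/2}=o(1)$. So, for large $U$, the sum over $D_0<n\le YU^\kappa$ has modulus at least $\frac12$.

Select a maximal set of pairs $(u_j,\rho_j)$, $1\le j\le R$, counted in \eqref{near1}, such that $|\gamma_j-\gamma_k|\ge1/\log U$ whenever $u_j=u_k$ and $j\neq k$. Let $G\ge0$ be smooth, equal to $1$ on $[b+2\eta,b+2\vartheta+6\eta]$ and supported in $[b+\eta,b+2\vartheta+7\eta]$. Sum over $j$ with unimodular coefficients. Cauchy--Schwarz and the first bound in \eqref{weights} give
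\[
R^2\ll_\eta\sum_{j,k}\Big|\sum_n\nu_2(n)^2\chi_{u_j}\chi_{u_k}(n)h_{jk}(n)\Big|,\qquad
h_{jk}(x)=G\Big(\frac{\log x}{\log U}\Big)x^{1-\rho_j-\overline{\rho_k}}.
\]
Expanding $\nu_2^2$ produces at most $U^{\eta/5}$ terms, and $\chi_u\chi_{u'}$ is a character of modulus at most $16U^2$. So for $U^{b+\eta}\le x\le U^3$ we have
\[
\sum_{n\le x}\nu_2(n)^2\chi_u\chi_{u'}(n)=1_{u=u'}\,\mathfrak s_ux+O\big(xU^{-3\eta/10+O(\kappa)}\big),
\]
where $\mathfrak s_u\ge0$ is the mean value of $\nu_2^2\chi_u^2$. This follows from \eqref{charsum} if $u\ne u'$, and from M\"obius inversion if $u=u'$. Since $h_{jk}'(x)\ll U^{O(\kappa)}x^{-2}$, the sum over $n$ above equals
\[
1_{u_j=u_k}\,\mathfrak s_{u_j}\log U\int_\R G(v)U^{v(2-\rho_j-\overline{\rho_k})}dv+O(U^{-\eta/4}).
\]
The same calculation with $\rho_j,\rho_k$ replaced by $1$, together with \eqref{weights}, shows that $\mathfrak s_u\log U\ll_\eta1$. Integrating by parts twice, we find that the integral is
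\[
\ll_\eta U^{(2b+4\vartheta+14\eta)(1-\alpha)}\big(1+|\gamma_j-\gamma_k|\log U\big)^{-2}.
\]
The spacing condition now gives $R^2\ll_\eta RU^{(2b+4\vartheta+14\eta)(1-\alpha)}+R^2U^{-\eta/4}$, and the last term can be absorbed.

It remains to count the zeros that were not selected. For $|v|\le U^\kappa$, $0<r\le1$ and large $U$, the function $L(s,E_u)$ has $O(1+r\log U)$ zeros in $|s-1-iv|\le r$, with an absolute constant. This is Linnik's lemma, obtained by taking real parts in the partial fraction expansion of $L'/L$ at $1+r+iv$. Hence $N(\alpha,U,U^\kappa)\ll R(1+(1-\alpha)\log U)$, and \eqref{near1} follows. \qed

\medskip
From now on we assume, as we may, that $\frac12\le\sigma<\sigma_0$. Then $(A-1)(2\sigma-1)<1$. We fix a new parameter $\eta=\eta(\sigma)\in(0,1-\sigma)$ so small that
\[
(A+\eta)(\tau+\eta)\le1+\tau-\eta\qquad\text{for }0\le\tau\le2\sigma-1+\eta,
\]
and we put $U_1=X^{2\sigma-1+\eta}$.

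\begin{corollary}\label{zerosum}
If $\kappa>0$ is small enough, $X$ is large in terms of $E$, and $K\ge0$, then
\[
\sums_{|u|\le U_1}\ \sum_{\substack{L(\rho,E_u)=0,\ |\gamma|\le X^\kappa\\ 1/2\le\beta\le1-K/\log X}}(X|u|)^{\beta-1}\ll e^{-\eta K},
\]
with an implied constant depending only on $\sigma$.
\end{corollary}

\begin{proof}
Divide the sum into $O(1/\eta)$ ranges $X^\tau\le|u|<X^{\tau+\eta}$. By \eqref{logfree}, each range has $O(e^{(1+\tau-\eta)k})$ zeros with $k\le(1-\beta)\log X<k+1$. Each of these contributes at most $e^{-(1+\tau)k}$. Now sum over $k\ge\lfloor K\rfloor$.
\end{proof}

For large $X$, the term $I(u,\rho)$ in \eqref{Zdef} vanishes unless $|u|\le U_1$. Integration by parts gives
\begin{equation}\label{Ibound}
I(u,\rho)\ll_\phi\frac{(X|u|)^{\beta-1}}{1+|1-\rho|L}.
\end{equation}

\section{The prime sum in $\D^*(\phi;X)$}

We call a quantity \emph{negligible} if it is $O(X^{-c})$ for some $c>0$. Insert in $S^*$ a smooth partition of unity $\sum_PV(p/P)=1$, where $P$ runs over powers of $2$ and $V\ge0$ is supported in $[\frac12,2]$. By \eqref{trivial}, the blocks $P<X^{3/5}$ contribute $O(X^{-1/20})$. So let $X^{3/5}\le P\ll X^{2\sigma}$, and put $T=P/X$. We first replace the sum over $d$ by a square-free sum of length about $\sqrt P$.

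\begin{lemma}\label{dual}
For primes $p\in[P/2,2P]$ we have
\[
\Sigma_p^*(X)=\frac X{\sqrt p}\sum_{e\mid q}\frac{\mu(e)}e\sums_{|t|\le P^{1/2}X^\eps}\leg{et}p\Big(H\Big(\frac{tX}{ep}\Big)+R_{e,t}(p)\Big)+O(1),
\]
where $(x\frac d{dx})^jR_{e,t}(x)\ll X^\eps(\sqrt P/X)^\omega$ for $x\in[P/2,2P]$ and each $j\ge0$.
\end{lemma}

\begin{proof}
Put $Z=X^{1/2}P^{-1/4}$, and let $a$ run over positive integers coprime to $q$. In \eqref{sieve}, apply \eqref{poisson} to the terms $a\le Z$ only. Write the inner variable as $tn^2$ with $t$ square-free. Since $p^2\gg X^{6/5}$, the decay of $w$ and $\widehat w$ lets us drop the conditions $p\nmid a$ and $p\nmid n$, with an error $O(1)$. The coefficient of $\mu(e)(\frac{et}p)$ is then the value at $x=p$ of
\[
\sum_{a>Z}\mu(a)\Psi_w\Big(\frac{ea^2t}X\Big)+\frac X{e\sqrt x}\sum_{a\le Z}\frac{\mu(a)}{a^2}\Psi_{\widehat w}\Big(\frac{tX}{ea^2x}\Big).
\]
All the arguments are $\gg|t|/\sqrt P$ in modulus, so we may discard $|t|>P^{1/2}X^\eps$. By M\"obius inversion, the first sum is
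\[
\sum_{n\mid q^\infty}w\Big(\frac{en^2t}X\Big)-\sum_{a\le Z}\mu(a)\Psi_w\Big(\frac{ea^2t}X\Big).
\]
Now substitute $\Psi_g(y)=c_g|y|^{-1/2}+r_g(y)$. For each $a\le Z$, the two singular terms add up to $(c_{\widehat w}-c_w)\mu(a)a^{-1}(X/(e|t|))^{1/2}=0$. This gives the stated formula with
\[
R_{e,t}(x)=\frac{e\sqrt x}X\bigg(\sum_{n\mid q^\infty}w\Big(\frac{en^2t}X\Big)-\sum_{a\le Z}\mu(a)r_w\Big(\frac{ea^2t}X\Big)\bigg)-\sum_{a>Z}\frac{\mu(a)}{a^2}r_{\widehat w}\Big(\frac{tX}{ea^2x}\Big).
\]
The sum over $n$ is $O(X^\eps)$, and $\sqrt x/X\asymp Z^{-2}$. By partial summation, \eqref{mobius} and Lemma \ref{Hlemma}, we get $(x\frac d{dx})^jR_{e,t}(x)\ll X^\eps Z^{-2\omega}$, as required.
\end{proof}

For fixed square-free $e\mid q$, let $u$ be the square-free part of $et$. The map $t\mapsto u$ permutes the square-free integers, and $|u|\asymp|t|$. Put $V_0(x)=\sum_{P\ge X^{3/5}}V(x/P)$.

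\begin{lemma}\label{reduction}
Fix $0<\delta\le\eta/20$ and a sufficiently small $\kappa>0$. Up to a negligible error,
\begin{equation}\label{Sstar}
S^*=\frac{2X}{LW^*(X)}\sum_{e\mid q}\frac{\mu(e)}e\sums_{|u|\le U_1}\sum_{\substack{L(\rho,E_u)=0\\\beta>1-\delta,\ |\gamma|\le X^\kappa}}
\int_0^\infty x^{\rho-1}V_0(x)\widehat\phi\Big(\frac{\log x}L\Big)H\Big(\frac{tX}{ex}\Big)\frac{dx}x.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{dual}, the block $P$ contributes, up to a negligible error,
\[
-\frac{2X}{LW^*(X)}\sum_{e\mid q}\frac{\mu(e)}e\sums_{|t|\le P^{1/2}X^\eps}\sum_pc_{E_u}(p)F(p)\log p,
\]
where
\[
F(x)=\frac1xV\Big(\frac xP\Big)\widehat\phi\Big(\frac{\log x}L\Big)\Big(H\Big(\frac{tX}{ex}\Big)+R_{e,t}(x)\Big).
\]
For $|\Re s|\le2$ and every $j$, Lemmas \ref{Hlemma} and \ref{dual} give
\[
\widetilde F(s):=\int_0^\infty F(x)x^{s-1}dx\ll X^\eps P^{\Re s-1}\min\big(1,(T/|t|)^\omega\big)(1+|s|)^{-j}.
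\]
Integrate $-\frac{L'}L(s,E_u)\widetilde F(s)$ over $\Re s=2$ and move the contour to $\Re s=-\frac14$. We obtain
\[
\sum_pc_{E_u}(p)F(p)\log p=-\sum_{\beta>1/2,\ |\gamma|\le X^\kappa}\widetilde F(\rho)+O\big(X^\eps P^{-1/2}(T/|t|)^{1/2}\big).
\]
The error term includes the higher prime powers and all other zeros. Its sum over $t$ is $O(X^{-1/2+\eps}P^{1/4})$, which is negligible because $\sigma<1$.

Consider next the zeros with $\frac12<\beta\le1-\delta$. Split $|t|$ into dyadic ranges of size $U$, and apply \eqref{lossy} with $UX^\eps$ in place of $U$. These zeros contribute
\[
\ll X^\eps\max_{\frac12\le\alpha\le1-\delta}\ \max_{1\le U\le\sqrt P}\ U^{g(\alpha)}P^{\alpha-1}\min\big(1,(T/U)^\omega\big).
\]
If $g(\alpha)\le\omega$, the expression inside the maximum is at most
\[
T^{g(\alpha)}P^{\alpha-1}\le\big(\max(1,T)^A/P\big)^{1-\alpha}.
\]
This is negligible, since $T^A/P\ll X^{2\sigma(A-1)-A}$ and $\sigma<\sigma_0$. If $g(\alpha)>\omega$, put $y=2-2\alpha$. The expression is then at most
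\[
P^{(g(\alpha)-y)/2}(\sqrt P/X)^\omega.
\]
In setting (L) we have $g(\alpha)\le y$, so this is negligible. In the other settings
\[
g(\alpha)-y\le\frac{2y}{1+y}-y\le3-2\sqrt2<0.18,
\]
and it suffices that $\sigma_0(\omega+0.18)<\omega$. This holds for $(\sigma_0,\omega)=(\frac7{10},\frac12)$ and for $(\frac45,\frac34)$.

By \eqref{logfree}, there are $O(X^{4\delta})=O(X^{\eta/5})$ pairs $(u,\rho)$ with $|u|\le X$, $\beta>1-\delta$ and $|\gamma|\le X^\kappa$. Since $R_{e,t}(x)\ll X^{-\eta/3}$, we may remove $R_{e,t}$ from their contribution. Also $H(tX/(ex))\ll X^{-\eta/3}$ whenever $|t|>\sqrt P$ or $|u|>U_1$. So we may replace the condition $|t|\le P^{1/2}X^\eps$ by $|u|\le U_1$. Summing over $P$ gives \eqref{Sstar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\delta=\eta/20$. By Lemma \ref{Hlemma} and $|u|\asymp|t|$,
\[
H\Big(\frac{tX}{ex}\Big)=H_0\,1_{x\ge X|u|}+O\bigg(\min\Big(\frac x{X|u|},\frac{X|u|}x\Big)^{1/3}\bigg).
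\]
We have $V_0(x)=1$ for $x\ge X$, and $1-\beta<\delta<\frac13$. Hence the integral in \eqref{Sstar} equals
\[
H_0L\,I(u,\rho)+O\big((X|u|)^{\beta-1}\big).
\]
By Corollary \ref{zerosum}, these errors contribute $O(1/L)$ to $S^*$. Using \eqref{Wstar} and $\sum_{e\mid q}\mu(e)/e=\varphi(q)/q$, we find that
\[
S^*=-\sums_{|u|\le U_1}\ \sum_{\beta>1-\delta,\ |\gamma|\le X^\kappa}I(u,\rho)+O(1/L).
\]
This sum and $\Z_E(\phi;X)$ differ only in terms with $|1-\rho|\ge\delta$. Those terms total $O(1/L)$, by \eqref{Ibound} and Corollary \ref{zerosum}. Lemma \ref{explicit} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
For $\D^*$, take $\delta<1-\Theta$ in Lemma \ref{reduction}. The sum \eqref{Sstar} is then empty.

For $\D$, by \eqref{largek} with $m=0$ it suffices to treat $S_0$. Blocks with $P\le X^{1-\eps}$ are negligible by \eqref{poisson}. For the other blocks, \eqref{poisson} and \eqref{sieve} give
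\[
\Sigma_p(X)=\frac X{\sqrt p}\sum_{e\mid q}\frac{\mu(e)}e\sums_{|t|\le TX^\eps}\leg{et}p\Psi_{\widehat w}\Big(\frac{tX}{ep}\Big)+O(1).
\]
Here $(y\frac d{dy})^j\Psi_{\widehat w}(y)\ll|y|^{-1/2}$. Passing to zeros as in Lemma \ref{reduction}, we bound the block by
\[
X^\eps\max_{\frac12\le\alpha\le\Theta}\ \max_{1\le U\le TX^\eps}U^{A(1-\alpha)}P^{\alpha-1}\Big(\frac TU\Big)^{1/2}
\ll X^\eps\Big(P^{\Theta-1/2}X^{-1/2}+(T^A/P)^{1-\Theta}\Big),
\]
because the maximum over $U$ occurs at an endpoint. Both terms are negligible under our assumptions.
\end{proof}

\section{Zeros near $s=1$}

\begin{proof}[Proof of Corollary \ref{cor}]
We use the following case of a theorem of Brumley, Thorner and Zaman \cite{BTZ}. The $L$-functions of the cuspidal representations of $\mathrm{GL}_2/\Q$ with trivial central character and analytic conductor at most $Q$ have in total $O(Q^{C_2(1-\alpha)})$ zeros with $\beta\ge\alpha$ and $|\gamma|\le1$. Both constants are absolute.

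Inequivalent curves have no twisted $L$-function in common, by Faltings's isogeny theorem. Take $Q=X^3$ with $X$ large. Then at most $O(e^{3C_2K})$ curves in our set have a twist with $|u|\le X$ and a zero with $\beta\ge1-K/\log X$, $|\gamma|\le1$. For every other curve, \eqref{Ibound} and Corollary \ref{zerosum} give $\Z_E\ll_\phi e^{-\eta K}$. Choose $K=\eta^{-1}\log(1/\eps)+O_\phi(1)$ to make this at most $\eps/2$, and apply Theorem \ref{thm2}. This proves the first assertion. The second follows, since $\Z_E\ll_\phi1$ for every curve once $X$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{Ibound} and Corollary \ref{zerosum}, for $K\ge1$
\begin{equation}\label{tail}
\text{the terms of $\Z_E(\phi;X)$ with $|1-\rho|\log X\ge K$ contribute $O(1/K)$.}
\end{equation}
Assume (c) and fix $K$. A term with $|1-\rho|\log X<K$ has $|u|\le X$, so $u$ lies in a finite set independent of $X$. Since $L(1,E_u)\ne0$, there are no such terms for large $X$. Thus $\Z_E\to0$, and (a) follows from Theorem \ref{thm2}. Clearly (a) implies (b).

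Now assume (b), and suppose that (c) fails along a sequence $u_n$. Put $\ell_n=\log|u_n|$. Let $\mathfrak m_n$ be the counting measure on $[0,3]\times\{\Re z\le0\}$ of the points
\[
(\tau,z)=\Big(\frac{\log|u|}{\ell_n},\,(\rho-1)\ell_n\Big),\qquad |u|\le|u_n|^3,\quad L(\rho,E_u)=0,\quad|1-\rho|<\tfrac12,
\]
with $u$ square-free. By \eqref{logfree}, $\mathfrak m_n(\{\Re z>-K\})\ll e^{12K}$. A subsequence therefore converges vaguely to a counting measure $\mathfrak m$ that satisfies the same bound. By the choice of $u_n$, the measure $\mathfrak m$ has a point with $\tau=1$.

Fix $B>12$ with $\frac12+\frac1B<\min(\sigma_0,\sigma_1)$. Take $X_n=e^{B\ell_n}$, so that $L/\ell_n\to2B$, and let $\widehat\phi$ be supported in $\frac12<|\xi|<\frac12+\frac1B$. Vague convergence and \eqref{tail} give
\[
\Z_E(\phi;X_n)\longrightarrow\frac1{2B}\int_B^{B+2}\widehat\phi\Big(\frac v{2B}\Big)h_B(v)\,dv,\qquad
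h_B(v)=\sum_{\substack{(\tau,z)\in\mathfrak m\\ \tau<v-B}}e^{zv}.
\]
The series is dominated by the convergent series $\sum e^{B\Re z}$. By (b) and Theorem \ref{thm2}, the limit vanishes for every such $\phi$. So $h_B=0$ almost everywhere on $(B,B+2)$, and its jump at $v=B+1$ is zero:
\[
\sum_{(1,z)\in\mathfrak m}e^{z(B+1)}=0\qquad\text{for all large }B.
\]
This sum is nonempty and has finitely many exponents in each half-plane $\Re z>-K$. Let $x_0$ be the largest of their real parts, and divide by $e^{x_0(B+1)}$. We find that a nonzero trigonometric polynomial in $B$ tends to $0$ as $B\to\infty$, which is impossible. Hence (b) implies (c).

Finally assume (L). Suppose that, for some fixed $K$ and arbitrarily large $|u|$, the function $L(s,E_u)$ has a zero with $|1-\rho|\le K/\log|u|$. Put $r=20K/\log|u|$ and $s_0=1+r+i\gamma$. On the disc $|s-s_0|\le\frac14$ we have $|L(s,E_u)/L(s_0,E_u)|\le|u|^{o(1)}$. Landau's lemma \cite[\S3.9]{Ti} gives
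\[
\Re\frac{L'}L(s_0,E_u)\ge\frac1{1+r-\beta}-o(\log|u|)\ge\frac{20/21-o(1)}r.
\]
On the other hand, $|\lambda(p)|$ has mean value $8/(3\pi)$ over the primes by the Sato--Tate theorem \cite{BGHT}, or $2/\pi$ by Hecke's theorem if $E$ has complex multiplication. Therefore
\[
\Big|\frac{L'}L(s_0,E_u)\Big|\le\sum_p\frac{|\lambda(p)|\log p}{p^{1+r}}+O(1)\le\frac{0.9}r
\]
for large $|u|$. This contradiction proves (c).
\end{proof}

\begin{thebibliography}{BGHT}

\bibitem[Ar]{Ar} M. V. Armon, \emph{Averages of real character sums}, J. Number Theory \textbf{77} (1999), 209--226.

\bibitem[BGHT]{BGHT} T. Barnet-Lamb, D. Geraghty, M. Harris and R. Taylor, \emph{A family of Calabi--Yau varieties and potential automorphy II}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 29--98.

\bibitem[BH]{BH} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008), 53--79; Addendum, ibid. \textbf{694} (2014), 241--244.

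\bibitem[Br]{Br} A. Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. \textbf{109} (1992), 445--472.

\bibitem[BTZ]{BTZ} F. Brumley, J. Thorner and A. Zaman, \emph{Zeros of Rankin--Selberg $L$-functions at the edge of the critical strip}, J. Eur. Math. Soc. \textbf{24} (2022), 1471--1541; arXiv:1804.06402.

\bibitem[DFS]{DFS} L. Devin, D. Fiorilli and A. S\"odergren, \emph{Extending the unconditional support in an Iwaniec--Luo--Sarnak family}, arXiv:2210.15782.

\bibitem[FPS1]{FPS1} D. Fiorilli, J. Parks and A. S\"odergren, \emph{Low-lying zeros of elliptic curve $L$-functions: Beyond the ratios conjecture}, arXiv:1405.5110.

\bibitem[FPS2]{FPS2} D. Fiorilli, J. Parks and A. S\"odergren, \emph{Low-lying zeros of quadratic Dirichlet $L$-functions: Lower order terms for extended support}, arXiv:1601.06833.

\bibitem[Go]{Go} D. Goldfeld, \emph{Conjectures on elliptic curves over quadratic fields}, Lecture Notes in Math. \textbf{751}, Springer, 1979, 108--118.

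\bibitem[Gr]{Gr} S. Graham, \emph{On Linnik's constant}, Acta Arith. \textbf{39} (1981), 163--179.

\bibitem[GT]{GT} B. Green and T. Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

\bibitem[HT]{HT} G. Hal\'asz and P. Tur\'an, \emph{On the distribution of roots of Riemann zeta and allied functions I}, J. Number Theory \textbf{1} (1969), 121--137.

\bibitem[HB1]{HB1} D. R. Heath-Brown, \emph{Zero-free regions for Dirichlet $L$-functions, and the least prime in an arithmetic progression}, Proc. London Math. Soc. \textbf{64} (1992), 265--338.

\bibitem[HB2]{HB2} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem[HB3]{HB3} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. \textbf{122} (2004), 591--623.

\bibitem[HR]{HR} J. Hoffstein and D. Ramakrishnan, \emph{Siegel zeros and cusp forms}, Int. Math. Res. Not. (1995), no. 6, 279--308.

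\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[Ju]{Ju} M. Jutila, \emph{On character sums and class numbers}, J. Number Theory \textbf{5} (1973), 203--214.

\bibitem[KS]{KS} N. M. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. \textbf{36} (1999), 1--26.

\bibitem[OS]{OS} A. E. \"Ozl\"uk and C. Snyder, \emph{On the distribution of the nontrivial zeros of quadratic $L$-functions close to the real axis}, Acta Arith. \textbf{91} (1999), 209--228.

\bibitem[PP]{PP} A. Perelli and J. Pomyka\l a, \emph{Averages of twisted elliptic $L$-functions}, Acta Arith. \textbf{80} (1997), 149--163.

\bibitem[So]{So} K. Sono, \emph{Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions}, arXiv:2612.41354.

\bibitem[Ti]{Ti} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford Univ. Press, 1986.

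\end{thebibliography}

\end{document}
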